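\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title{Asymptotic Stability at Threshold Resonances and at Zeros of the Fermi Golden Rule in Nonlinear Schr\"odinger / Gross-Pitaevskii Equations}
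\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We consider an orbitally stable ground state, of frequency $\om_*$, of a nonlinear Schr\"odinger / Gross-Pitaevskii equation in $\R^3$. Its linearization has neutral modes with frequencies $\la_1,\dots,\la_N$. The existing theory of asymptotic stability requires that no combination $m\cdot\la$ equal the threshold $\om_*$, and that the Fermi Golden Rule hold for every minimal combination above the threshold. We remove both requirements. For simple, rationally independent frequencies, we prove asymptotic stability with scattering in $H^1$ as soon as each mode has {\it one} radiating harmonic in the range
\[
\om_*<n_j\la_j<2\om_* .
\]
Lower harmonics and mixed combinations may lie at the threshold or fail to radiate. The proof uses mass bookkeeping, as do Gang and Weinstein, here in a balance law for a single harmonic.

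\section{Introduction}
This paper concerns the large time behavior of the nonlinear Schr\"odinger / Gross-Pitaevskii (NLS/GP) equation
\begin{equation}\label{NLS}
i\partial_t\psi=-\Delta\psi+V(x)\psi+g(x,|\psi|^2)\psi,\qquad x\in\R^3,
\end{equation}
near a ground state $e^{i\om_*t}\phi(x)$. The basic example is $g=\pm|\psi|^2$, the mean-field model of a Bose gas in a trap $V$.

The linearization about $\phi$ has continuous spectrum at frequencies $|\nu|\ge\om_*$, and it may have neutral modes with frequencies $\la_j\in(0,\om_*)$. These do not decay under the linear flow. The nonlinearity generates the combination frequencies $m\cdot\la$, and those above $\om_*$ can radiate. This damping mechanism, the nonlinear Fermi Golden Rule, was developed in \cite{Sig,BP,SW,TY,GS,CMiz,GW1}. The general asymptotic stability theorems \cite{Cu2,Bam,CM3} rest on two hypotheses:
\begin{itemize}
\item[(i)] no combination $m\cdot\la$ of relevant order equals $\om_*$;
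\item[(ii)] every minimal combination above $\om_*$ has a non-degenerate Fermi Golden Rule coefficient.
\end{itemize}
Along a branch of ground states these conditions cannot be arranged once and for all. Condition (i) fails whenever $\la_j/\om$ crosses one of the values $\frac12,\frac13,\dots$, and a crossing survives small changes of the equation. Condition (ii) fails at the zeros of the coefficients. In either case the offending term cannot be removed by a normal form, because it radiates at nearby values of $\om$. Nor does it provide a uniform rate of damping. To our knowledge, asymptotic stability of such ground states has remained open.

We prove it under the assumption that each neutral mode has one radiating harmonic $n_j\la_j\in(\om_*,2\om_*)$. For example, a ground state with one neutral mode and $2\la=\om_*$ is asymptotically stable if its third harmonic radiates. So is one with $2\la>\om_*$ and a vanishing second order coefficient, under the same condition.

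Mass bookkeeping also appears in the work of Gang and Weinstein on equipartition of mass \cite{GW2}. They expand the radiation beyond its first resonant order and identify the Golden Rule term as a flux of mass. A mass balance then determines the limiting ground state. We also expand past the first resonant order, but we use the balance in the opposite direction. The mass carried by any one harmonic is at most the total mass of the radiation, and this forces the neutral modes to decay. A second use of the balance gives the limit of $\om(t)$, without any proof that $\dot\om$ is integrable.

Section \ref{S:setup} contains the hypotheses and Section \ref{S:main} the main theorem. Section \ref{S:proof} proves the decay of the neutral modes, using estimates established in Appendices \ref{A:profile}--\ref{A:harm}. Scattering is proved in Appendix \ref{A:scat}. Section \ref{S:FGR} shows that our Golden Rule hypothesis holds after an arbitrarily small change of $g$.

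\subsection{Notation}
\begin{itemize}
\item[(1)] $\|\cdot\|_b$ is the norm of $L^b(\R^3)$, $\cS$ is the Schwartz class, and $\hat f$ is the Fourier transform in $x$.
\item[(2)] For functions of time, $\tilde k(\nu)=\int k(\tau)e^{i\nu\tau}d\tau$. The {\it spectrum} of a bounded function $f(t)$ is the support of $\tilde f$. Thus $e^{-i\nu t}$ has spectrum $\{\nu\}$.
\item[(3)] Fix an even real $\chi\in\cS(\R)$ with $\tilde\chi$ supported in $(-1,1)$ and equal to $1$ near $[-\frac12,\frac12]$. The {\it filter} $\Pi^h_\nu$ is the convolution in time with symbol $\tilde\chi((\cdot-\nu)/h)$.
\item[(4)] $\sigma_1,\sigma_3$ are the Pauli matrices, $\vec\psi=(\psi,\bar\psi)^T$, and $e_j$ is the $j$-th unit vector of $\Z^N$.
\item[(5)] $X=L^1\cap L^{3/2}$ and $Y=L^3+L^r$, where $r>6$ is fixed in \eqref{alpha}. By H\"older's inequality,
\begin{equation}\label{mult}
\|fu\|_X\lesssim\|f\|_{L^1\cap L^3}\|u\|_Y .
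\end{equation}
\end{itemize}

\section{The set up}\label{S:setup}
\subsection{Assumptions on the equation and the ground state}
\begin{itemize}
\item[{\bf(NL)}] $V\in\cS$ is real. The function $g(x,\rho)$ is real and smooth, $g(x,0)=0$, and $|\partial_x^a\partial_\rho^lg|\le C_{a,l}\langle\rho\rangle^{1-l}$.
\item[{\bf(GS)}] $\om_*>0$, and $0<\phi\in H^1$ solves $(-\Delta+V+\om_*+g(x,\phi^2))\phi=0$. The operator
\[
L_+=-\Delta+V+\om_*+g(x,\phi^2)+2\phi^2\partial_\rho g(x,\phi^2)
\]
is invertible, and its quadratic form is strictly positive on $\phi^\perp$.
\end{itemize}
Under (NL), equation \eqref{NLS} is locally well posed in $H^1$ and conserves mass and energy. Solutions lie in $L^a_{\rm loc}W^{1,b}$ for all Strichartz admissible pairs $(a,b)$; see \cite{Caz}.

Under (GS), $\langle L_+^{-1}\phi,\phi\rangle\ne0$. Hence $\phi$ lies on a smooth branch $\om\mapsto\phi_\om\in\cS$ along which $\|\phi_\om\|_2$ is strictly monotone. The ground state is orbitally stable \cite{We,GSS}: if $\|\psi(0)-\phi\|_{H^1}\le\eps\ll1$, then $\psi$ is global and
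\begin{equation}\label{orb}
\sup_{t\in\R}\ \inf_{\theta\in\R}\|\psi(t)-e^{i\theta}\phi\|_{H^1}\lesssim\eps .
\end{equation}

\subsection{Linearization about the ground state}
Write \eqref{NLS} as $i\partial_t\vec\psi=\cF(\vec\psi)$, where $\cF(\Psi)=\sigma_3(-\Delta+V+g(x,\Psi_1\Psi_2))\Psi$. Taylor expansion about $\vec\phi$ gives
\[
(\cF+\om_*\sigma_3)(\vec\phi+u)=\cL u+\cN(u),\qquad \cL=\sigma_3(-\Delta+\om_*)+\cV .
\]
Here $\cV$ is a real matrix with Schwartz entries, and $\cN$ is a formal power series in $(u_1,u_2)$, with real coefficients, starting at degree two. We have $\sigma_1\cL\sigma_1=-\cL$. We make two standard linear assumptions.
\begin{itemize}
\item[{\bf(SA)}] Outside $(-\infty,-\om_*]\cup[\om_*,\infty)$, the spectrum of $\cL$ consists of $0$, with generalized eigenspace spanned by $\sigma_3\vec\phi$ and $\partial_\om\vec\phi$, and of algebraically simple eigenvalues $\pm\la_1,\dots,\pm\la_N$. The numbers $\la_j\in(0,\om_*)$ are rationally independent.
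\end{itemize}
Let $\xi_j$ be a real eigenvector for $\la_j$. Let $P$ be the Riesz projection onto the discrete spectrum; it has finite rank and a Schwartz kernel. Put $P_c=1-P$.
\begin{itemize}
\item[{\bf(Disp)}] $\|e^{-it\cL}P_cf\|_b\lesssim|t|^{-3(\frac12-\frac1b)}\|f\|_{b'}$ for $2\le b<\infty$.
\end{itemize}
This is the usual consequence of the absence of embedded eigenvalues and threshold resonances of the {\it linear} operator $\cL$; see \cite{Cu1,CPV,ES}. It places no condition on the numbers $m\cdot\la$.

By (Disp) with $b=3$ and $b=r$, the norm $\|e^{-it\cL}P_c\|_{X\to Y}$ is integrable in $t$. So for real $\nu\notin\{0,\pm\la_j\}$, including $\nu=\om_*$, the outgoing resolvent
\begin{equation}\label{R}
\cR(\nu)=(\nu-\cL)^{-1}P-i\int_0^\infty e^{i\nu\tau}e^{-i\tau\cL}P_c\,d\tau
\end{equation}
is bounded from $X$ to $Y$. For $|\nu|<\om_*$ it is the ordinary resolvent, and it preserves $\cS$.

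\subsection{The Fermi Golden Rule for one harmonic}
Given $n=(n_1,\dots,n_N)\in\N^N$, define the {\it weight} of $m\in\Z^N$ by $[m]=\sum_j|m_j|/n_j$. We call $n$ {\it admissible} if $n_j\la_j>\om_*$ for all $j$ and
\begin{equation}\label{W}
m\in\Z^N,\quad |m\cdot\la|\ge\om_*\qquad\Longrightarrow\qquad [m]>\tfrac12 .
\end{equation}
Every $n$ with $\om_*<n_j\la_j<2\om_*$ for all $j$ is admissible. In particular, the first harmonics above $\om_*$ are admissible.

Define the harmonics of the $j$-th mode by $U_{j,1}=\xi_j$ and, for $2\le l\le n_j$,
\begin{equation}\label{U}
G_{j,l}=\text{coefficient of $\zeta^l$ in }\ \cN\Big(\sum_{l'<l}\zeta^{l'}U_{j,l'}\Big),\qquad U_{j,l}=\cR(l\la_j)G_{j,l}.
\end{equation}
If $l\la_j<\om_*$, then $U_{j,l}\in\cS$. Otherwise $l>n_j/2$ by \eqref{W}. So each product in $G_{j,l}$ has at most one factor outside $\cS$, and $G_{j,l}\in X$. Let $A_j\in X$ be the first component of $G_{j,n_j}+\cV U_{j,n_j}$.
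\begin{itemize}
\item[{\bf(FGR)}] There is an admissible $n$ such that, for each $j$, $\hat A_j$ does not vanish identically on the sphere $|\mathbf k|^2=n_j\la_j-\om_*$.
\end{itemize}
Up to a constant, the restriction of $\hat A_j$ to this sphere is the far field amplitude of the outgoing wave $U_{j,n_j}$. When $(n_j-1)\la_j<\om_*$, its non-vanishing is the classical Golden Rule for the monomial $z_j^{n_j}$.

\section{Main Theorem}\label{S:main}
\begin{theorem}\label{main}
Assume (NL), (GS), (SA), (Disp) and (FGR). There is $\eps_0>0$ such that, if $\|\psi(0)-\phi\|_{H^1}\le\eps\le\eps_0$, then
\begin{equation}\label{dec}
\vec\psi(t)=e^{i\theta(t)\sigma_3}\big[\Phi(\om(t),z(t))+\eta(t)\big],\qquad |\om-\om_*|+|z|+\|\eta\|_{H^1}\lesssim\eps .
\end{equation}
Here $\Phi(\om,z)=\vec\phi_\om+O(|z|)$, $z\in\mathbb C^N$, is the profile of Lemma \ref{profile}, and the following hold.
\begin{itemize}
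\item[(A)] {\bf Decay of the neutral modes:} $\big\|\sum_j|z_j|^{n_j}\big\|_{L^2(0,\infty)}\le\eps^{1/2}$, and $z(t)\to0$.
\item[(B)] {\bf Scattering:} there is $\eta_+\in H^1$ such that $e^{i\theta(t)}\eta_1(t)-e^{it\Delta}\eta_+\to0$ in $H^1$.
\item[(C)] {\bf Mass balance and asymptotic stability:} $\om(t)$ has a limit $\om_+$, determined by
\[
\|\phi_{\om_+}\|_2^2=\|\psi(0)\|_2^2-\|\eta_+\|_2^2 ,
\]
and
\[
\lim_{t\to\infty}\big\|\psi(t)-e^{i\theta(t)}\phi_{\om_+}-e^{it\Delta}\eta_+\big\|_{H^1}=0 .
\]
\end{itemize}
\end{theorem}
Statement (A) is proved in Section \ref{S:proof} and (B) in Appendix \ref{A:scat}. They imply (C), as follows.

\medskip\noindent{\bf Proof of (C).} The functions $e^{i\theta(t)}\phi_{\om(t)}$ lie in a compact subset of $L^2$, and $e^{it\Delta}\eta_+\rightharpoonup0$. Conservation of mass, (A) and (B) therefore give
\[
\|\psi(0)\|_2^2=\|\phi_{\om(t)}\|_2^2+\|\eta_+\|_2^2+o(1),\qquad t\to\infty .
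\]
Since $\|\phi_\om\|_2$ is strictly monotone, $\om(t)$ converges. The last assertion follows from \eqref{dec}, (A) and (B). \qed

\begin{remark}
{\bf One neutral mode.} Let $k\ge2$ be the least integer with $k\la\ge\om_*$. The admissible orders are those with $\om_*/\la<n<2k$. So $n=k+1$ is always allowed, whether $k\la=\om_*$ or the $k$-th harmonic is above the threshold and does not radiate. Threshold cases occur already for small ground states. If $-\Delta+V$ has eigenvalues $E_0<E_1<0$, then $2\la-\om_*=2E_1-E_0+O(\|\phi\|_2^2)$. This vanishes at some point when $V$ is varied so that $2E_1-E_0$ changes sign.
\end{remark}

\begin{remark}
{\bf Scope.} Rational independence is used only for $0<[m]\le3$. We do not treat multiple eigenvalues, translation invariance, or nonlinearities of more than cubic growth. Nothing is claimed if, for some mode, all admissible harmonics fail to radiate.
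\end{remark}

\subsection{Relation to previous work}
Gang and Weinstein \cite{GW1,GW2} treat one, possibly degenerate, frequency with $2\la>\om_*$ and a positive second order Golden Rule. Higher harmonics of one mode were treated in \cite{GS,CMiz}. Arbitrarily many modes were treated by Cuccagna \cite{Cu2}, Bambusi \cite{Bam} and Cuccagna and Maeda \cite{CM3}, under (i) and (ii). These last papers allow some features which we exclude. In the setting of Section \ref{S:setup}, Theorem \ref{main} drops (i), drops the conditions on mixed combinations in (ii), and allows the first resonant harmonic of a mode to be replaced by a later one. For the small data problem, the introduction of \cite{CM1} suggests that a vanishing coefficient should be overcome at a higher order, but does not carry this out.

In the energy space theory, all resonant monomials in $z$ are shown to be square integrable in time. Our proof does without this, and has two parts.
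\begin{itemize}
\item[{\bf Part 1:}] By \eqref{W}, the monomials at or above the threshold lie in $L^p_t$ for some $p<4$, once $z_j^{n_j}\in L^2_t$. This suffices to make all terms that are nonlinear in the radiation negligible, and to prove scattering.
\item[{\bf Part 2:}] The source of the radiation need not be in $L^2_t$, but its part with frequency near $n_j\la_j$ is. We isolate this part by filtering in time, compute it, and compare it with the available mass.
\end{itemize}
Several tools are borrowed. The profile $\Phi$ is a version of the refined profile of \cite{CM2,CM3}. The treatment of the varying phase in Lemma \ref{linear} follows an idea of Beceanu \cite{Bec}. Lemma \ref{DD} is a double Duhamel argument in the manner of Tao \cite{Tao}. Conserved quantities were used to bound the part of a source in the continuous spectrum by Komech and Komech \cite{KK}, and to determine the sign of the Golden Rule coefficient in \cite{CMiz}.

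\section{Decay of the neutral modes}\label{S:proof}
Fix $n$ as in (FGR). Put $Z=\sum_j|z_j|^{n_j}$ and $\kappa=(n_1\cdots n_N)^{-1}$. All weights are multiples of $\kappa$, and $|z^a\bar z^b|\le Z^{[a+b]}$.

Let $\cI$ be the finite set of pairs $(a,b)$ of multi-indices with $0<[a+b]\le1$. Call $(a,b)\in\cI$ {\it open} if $|(a-b)\cdot\la|\ge\om_*$, and {\it closed} otherwise. We call $l$ open or closed, for the mode $j$, according as $(le_j,0)$ is. By \eqref{W} we can fix $w\in(\frac12,1)$ such that $[a+b]\ge w$ for every open pair. Put $p=2/w\in(2,4)$, and take $r>6$ so close to $6$ that
\begin{equation}\label{alpha}
\alpha:=\frac{4r}{3(r-2)}>\frac1w .
\end{equation}

\subsection{Decomposition of the solution}
For a profile $\Phi(\om,z)$, let $\cV(\om,z)$ be the matrix defined by $D\cF(\Phi)=-\sigma_3\Delta+\cV(\om,z)$. Let $\cV_{ab}(\om)$ be its Taylor coefficients in $(z,\bar z)$. The following lemma is proved in Appendix \ref{A:profile}.

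\begin{lemma}\label{profile}
For $\om$ near $\om_*$ there are a profile
\[
\Phi=\vec\phi_\om+\sum_{\rm closed}z^a\bar z^b\Phi_{ab}(\om),\qquad \Phi_{ab}\in\cS,\quad \sigma_1\bar\Phi=\Phi,\quad \Phi_{e_j,0}(\om_*)=\xi_j,
\]
and real polynomials $\varpi_j(\om,|z_1|^2,\dots,|z_N|^2)$ with $\varpi_j(\om_*,0)=\la_j$, all smooth in $\om$, such that
\begin{equation}\label{G}
\cG:=(\cF+\om\sigma_3)\Phi-\sum_j\varpi_j(z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j})\Phi=\sum_{\rm open}z^a\bar z^b\cG_{ab}(\om)+O(Z^{1+\kappa})\quad\text{in }\cS .
\end{equation}
Moreover, for open $l\le n_j$,
\begin{equation}\label{match}
G_{j,l}=\cG_{le_j,0}(\om_*)+\sum_{l'<l,\ l'\ {\rm open}}\cV_{(l-l')e_j,0}(\om_*)\,U_{j,l'} .
\end{equation}
\end{lemma}

For any $C^1$ parameters $(\theta,\om,z)$, define $\eta$ by \eqref{dec}, and put
\[
\beta=\dot\theta-\om_*,\qquad\mu_\theta=\dot\theta-\om,\qquad\mu_\om=\dot\om,\qquad\mu_j=i\dot z_j-\varpi_jz_j .
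\]
Then \eqref{NLS} becomes
\begin{equation}\label{E}
i\dot\eta=\sigma_3(-\Delta+\om_*+\beta)\eta+\cV(\om,z)\eta+\cG+\cM+\cB,
\end{equation}
where
\begin{align*}
\cM&=\mu_\theta\sigma_3\Phi-i\mu_\om\partial_\om\Phi-\sum_j(\mu_j\partial_{z_j}-\bar\mu_j\partial_{\bar z_j})\Phi,\\
\cB&=\cF(\Phi+\eta)-\cF(\Phi)-D\cF(\Phi)\eta .
\end{align*}
We show in Appendix \ref{A:profile} that, when $\|\eta\|_{H^1}\lesssim\eps$,
\begin{equation}\label{B}
\|\cB\|_X\lesssim\eps\|\eta\|_Y,\qquad\|\cB\|_{6/5}\lesssim\|\eta\|_Y^\alpha .
\end{equation}

By \eqref{orb} and the implicit function theorem, there are $C^1$ parameters, defined for all $t\in\R$, such that $P\eta=0$ and the bounds in \eqref{dec} hold. These are the parameters of Theorem \ref{main}. Apply $P$ to \eqref{E}. We have $P\dot\eta=P\cL\eta=0$, $\|P\cM\|_2\gtrsim|\mu|$ and $|\beta|\lesssim\eps+|\mu|$. Hence
\begin{equation}\label{mu}
|\mu|\lesssim Z^w+\eps\|\eta\|_Y\lesssim\eps,\qquad|\beta|\lesssim\eps .
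\end{equation}

\subsection{Orders of magnitude}
Put $D=\eps^{1/2}$ and suppose that, for some $T>0$,
\begin{equation}\label{boot}
\|Z\|_{L^2(0,T)}\le D .
\end{equation}
We shall prove that $\|Z\|_{L^2(0,T)}=o(D)$. From now on, all constants are independent of $T$ and of the solution, and $o(1)$ tends to zero with $\eps$, uniformly in both.

For $0<s<2$ and a function $f$ on $\R$ with values in a Banach space, we write $f=O_s$ if
\[
\sup_{t\in\R}\|f(t)\|\lesssim\eps\qquad\text{and}\qquad\|f\|_{L^{2/s}(0,T)}\lesssim D^s .
\]
We write $f=o_s$ if, in addition, the second norm is $o(D^s)$. Thus $z^a\bar z^b=O_{[a+b]}$ for $(a,b)\in\cI$. Three rules will be used without comment.
\begin{itemize}
\item[(1)] $O_s\cdot O_{s'}=O_{s+s'}$ and $O_s\cdot o_{s'}=o_{s+s'}$, by H\"older's inequality.
\item[(2)] $O_s=o_{s'}$ for $s'<s$, by interpolation with the supremum bound.
\item[(3)] Convolution with a rapidly decreasing kernel preserves $O_s$ and $o_s$. Indeed $\eps=o(D^s)$, and
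\[
\|f(\cdot-\tau)\|_{L^{2/s}(0,T)}\le\|f\|_{L^{2/s}(0,T)}+|\tau|^{s/2}\sup\|f\| .
\]
\end{itemize}
The essential point is that $O_w\cdot O_w=o_1$.

\begin{proposition}\label{rough}
Under \eqref{boot}, $\eta=O_w$ in $Y$ and $\mu=O_w$.
\end{proposition}
This is proved in Appendix \ref{A:lin}. Next we replace the parameters by filtered ones. Let $\delta>0$ be a small constant depending only on $\la$ and $n$, to be fixed in Appendix \ref{A:harm}.

\begin{lemma}\label{smooth}
Let $\theta^\flat=\Pi_0^\delta\theta$, $\om^\flat=\Pi_0^\delta\om$ and $z_j^\flat=\Pi^\delta_{\la_j}z_j$. Let $\eta^\flat,\mu^\flat,\beta^\flat$ be the corresponding quantities in \eqref{dec} and \eqref{E}. Then
\[
\theta^\flat-\theta,\quad\om^\flat-\om,\quad z^\flat-z,\quad\mu^\flat,\quad\dot\beta^\flat=O_w,\qquad\eta^\flat=O_w\ \text{in }Y,
\]
and $|\beta^\flat|+\|\eta^\flat\|_{H^1}\lesssim\eps$.
\end{lemma}
The proof is in Appendix \ref{A:smooth}. Since $1/n_j\le\frac12<w$, we have $z_j^\flat-z_j=o_{1/n_j}$. So it is enough to show that $z^\flat_j=o_{1/n_j}$.

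In the next subsection and in Appendix \ref{A:harm} we use the filtered parameters and omit the sign $\flat$. Equation \eqref{E} still holds, although $P\eta$ need not vanish. By \eqref{alpha} and \eqref{B}, $\cB=o_1$ in $L^{6/5}$.

\subsection{The mass carried by one harmonic}
Put $\gamma(t)=\int_0^t\beta$ and $v=e^{i\gamma}\eta$. The next proposition is the main technical step, and is proved in Appendix \ref{A:harm}.

\begin{proposition}\label{harm}
Fix $j$, and let $\nu=n_j\la_j$ and $\zeta=e^{i\gamma}z_j^{n_j}$. There is $h>0$, independent of $\eps$, such that the first component $y_1$ of $\Pi_\nu^hv$ satisfies
\begin{equation}\label{y1}
i\dot y_1=(-\Delta+\om_*)y_1+\zeta A_j+o_1\quad\text{in }L^{6/5}.
\end{equation}
Moreover, $i\dot\zeta=\nu\zeta+o_1$.
\end{proposition}

\begin{theorem}\label{budget}
Under \eqref{boot}, $\|z_j^{n_j}\|_{L^2(0,T)}=o(D)$ for every $j$.
\end{theorem}
\begin{proof}
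The mass in the harmonic is at most that of the radiation: $\sup_t\|y_1\|_2\lesssim\sup_t\|\eta\|_2\lesssim\eps=o(D)$. Duhamel's formula for \eqref{y1} and the endpoint Strichartz estimate \cite{KT} give
\[
\Big\|\int_0^Te^{it(-\Delta+\om_*)}\zeta(t)A_j\,dt\Big\|_2\le\|y_1(0)\|_2+\|y_1(T)\|_2+o(D)=o(D).
\]
Let $\zeta_T=\mathbf 1_{[0,T]}\zeta$. By Plancherel's theorem, the square of the left side equals
\[
\int_{\om_*}^\infty|\tilde\zeta_T(\nu')|^2\,\Gamma(\nu')\,d\nu',\qquad\Gamma(\om_*+k^2)=\frac{k}{2(2\pi)^3}\int_{S^2}|\hat A_j(k\vartheta)|^2d\vartheta .
\]
Since $A_j\in L^1$, the function $\Gamma$ is continuous, and $\Gamma(\nu)>0$ by (FGR). So $\tilde\zeta_T$ has $L^2$ norm $o(D)$ on a fixed neighborhood of $\nu$.

Now put $e=i\dot\zeta-\nu\zeta=o_1$ and $e_T=\mathbf 1_{[0,T]}e$. Integration by parts gives
\[
|\nu'-\nu|\,|\tilde\zeta_T(\nu')|\le|\tilde e_T(\nu')|+C\eps .
\]
Hence $\tilde\zeta_T$ also has $L^2$ norm $o(D)$ outside that neighborhood. Thus $\|\zeta\|_{L^2(0,T)}=o(D)$.
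\end{proof}

\noindent{\bf Proof of (A).} Return to the original parameters. For small $\eps$, we have shown that \eqref{boot} implies $\|Z\|_{L^2(0,T)}\le D/2$. By continuity in $T$, \eqref{boot} holds for all $T$. Since $\dot z$ is bounded, $z(t)\to0$. \qed

\section{On the hypothesis (FGR)}\label{S:FGR}
The next result shows that (FGR) is compatible with any position of the frequencies allowed by (SA), in particular with threshold resonances.

\begin{proposition}
Assume (NL), (GS), (SA), (Disp), and let $n$ be admissible. There is an arbitrarily small perturbation of $g$, in $C_c^\infty(\R^3\times(0,\infty))$, which leaves $\phi$, $\om_*$ and $\cL$ unchanged and for which (FGR) holds with this $n$.
\end{proposition}
\begin{proof}
Fix $j$. Add to $g$ the function $b(x)\varphi(\rho)(\rho-\phi(x)^2)^{n_j}$, where $b\in C_c^\infty$ is real and $\varphi\in C_c^\infty(0,\infty)$ equals $1$ near $\phi^2({\rm supp}\,b)$. This changes neither $\phi$, nor $\cL$, nor the terms of $\cN$ of degree less than $n_j$. It adds $(f,-f)^T$ to $G_{j,n_j}$, where $f=b\,\phi^{n_j+1}q^{n_j}$ and $q$ is the sum of the components of $\xi_j$.

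We claim that $q\ne0$ almost everywhere. Otherwise $q$ vanishes to infinite order at some point. So does the difference of the components of $\xi_j$, which equals $L_+q/\la_j$. This contradicts strong unique continuation for $|\Delta\xi_j|\le C|\xi_j|$.

Fix $\mathbf k$ on the sphere in (FGR). The change in $\hat A_j(\mathbf k)$ is $\hat f(\mathbf k)$ plus a linear functional of $f$ which, by (Disp) and \eqref{R}, is bounded on $L^{r'}\cap L^{3/2}$. So the change equals $\int f\,(e^{-i\mathbf k\cdot x}+u)\,dx$ for some $u\in Y$. A plane wave is not in $Y$, so this is nonzero for some $b$. After multiplying $b$ by a small constant, we have $\hat A_j(\mathbf k)\neq0$.

Treat the modes in increasing order of $n_j$. Each step leaves $A_i$ unchanged if $n_i<n_j$, and changes it by an arbitrarily small amount if $n_i=n_j$. The conditions already achieved therefore persist.
\end{proof}

\appendix
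\section{The profile and the nonlinear remainder}\label{A:profile}
{\bf Proof of Lemma \ref{profile}.} Let $\cL_\om$ be the linearization at $\phi_\om$, with eigenvalues $\la_j(\om)$ and real eigenvectors $\xi_j(\om)$. Set $\Phi_{e_j,0}=\xi_j(\om)$, $\Phi_{0,e_j}=\sigma_1\xi_j(\om)$ and $\varpi_j=\la_j(\om)+\sum_{c\ne0}\varpi_{j,c}z^c\bar z^c$. We determine the other coefficients by induction on the degree, keeping them real and keeping $\Phi_{ba}=\sigma_1\Phi_{ab}$.

For a closed pair of degree at least two, the coefficient of $z^a\bar z^b$ in $\cG$ is
\[
\big(\cL_\om-(a-b)\cdot\la(\om)\big)\Phi_{ab}+H_{ab},
\]
with the extra term $-\varpi_{j,b}\,\xi_j(\om)$ if $a-b=e_j$, and the symmetric term if $a-b=-e_j$. Here $H_{ab}\in\cS$ is real, is known from earlier steps, and satisfies $H_{ba}=-\sigma_1H_{ab}$. We make this coefficient vanish in each of three cases.
\begin{itemize}
\item If $a=b$, then $H_{aa}=(f,-f)^T$. Take $\Phi_{aa}=-(L_+^{-1}f,L_+^{-1}f)^T$, with $L_+$ evaluated at $\om$.
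\item If $a-b=e_j$, choose the real number $\varpi_{j,b}$ to cancel the spectral component of $H_{ab}$ along $\xi_j(\om)$, and invert $\cL_\om-\la_j(\om)$ on the spectral complement. The case $a-b=-e_j$ follows by symmetry.
\item Otherwise $(a-b)\cdot\la(\om)$ is in the resolvent set for $\om$ near $\om_*$, by (SA) and because the pair is closed.
\end{itemize}
Nonconstant monomials outside $\cI$ have weight at least $1+\kappa$. So Taylor's formula gives \eqref{G}.

To prove \eqref{match}, take $\om=\om_*$ and retain only the pure powers $z_j^l$. The terms with $\varpi_{i,c}$, $c\ne0$, do not contribute, since they contain $\bar z$. Hence the recursion gives $\Phi_{le_j,0}=U_{j,l}$ for closed $l$. Put $u=\sum_{l\ {\rm closed}}\zeta^lU_{j,l}$ and $u'=\sum_{l\ {\rm open}}\zeta^lU_{j,l}$. For open $l$, $\cG_{le_j,0}$ is the coefficient of $\zeta^l$ in $\cN(u)$. For $l\ge1$, $\cV_{le_j,0}$ is that in $D\cN(u)$. By \eqref{W},
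\[
\cN(u+u')=\cN(u)+D\cN(u)u'\pmod{\zeta^{n_j+1}},
\]
which is \eqref{match}. \qed

\medskip\noindent{\bf Proof of \eqref{B}.} By (NL), the second derivative of $\psi\mapsto g(x,|\psi|^2)\psi$ is $O(|\psi|)$ and the third is bounded. The same is true after differentiation in $x$. Thus
\begin{equation}\label{Bpt}
|\cB|\lesssim F|\eta|,\qquad|\nabla\cB|\lesssim F(|\eta|+|\nabla\eta|),\qquad F:=\jx^{-4}|\eta|+|\eta|^2 .
\end{equation}
Since $\|F\|_{L^1\cap L^3}\lesssim\eps$, the first bound in \eqref{B} follows from \eqref{mult}.

For the second bound, note that $\alpha<2$ and $\|\jx^{-4}|\eta|^2\|_{6/5}\lesssim\|\eta\|_Y^2$. It remains to estimate $\|\eta\|_{18/5}^3$. Take a nearly optimal splitting $\eta=\eta'+\eta''\in L^3+L^r$, and let $\Omega=\{|\eta'|\ge|\eta''|\}$. Then $\|\mathbf 1_\Omega\eta\|_3+\|\mathbf 1_{\Omega^c}\eta\|_r\lesssim\|\eta\|_Y$. By interpolation,
\[
\|\eta\|^3_{18/5}\lesssim\|\eta\|_6\|\mathbf 1_\Omega\eta\|_3^2+\|\eta\|_2^{3-\alpha}\|\mathbf 1_{\Omega^c}\eta\|_r^\alpha\lesssim\|\eta\|_Y^\alpha .\qquad\qed
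\]

\section{A linear estimate and the proof of Proposition \ref{rough}}\label{A:lin}
Put $W=\cV-iP$, which is bounded from $Y$ to $X$, and $\cL'=\cL-iP=\sigma_3(-\Delta+\om_*)+W$. For $\tau>0$,
\[
e^{-i\tau\cL'}=e^{-i\tau\cL}(P_c+e^{-\tau}P).
\]
By (Disp), this operator has $X\to Y$ norm $\lesssim K(\tau):=\min(\tau^{-1/2},\tau^{-3/2+3/r})$. The same bound holds for $e^{\pm i\tau\Delta}$, and $K\in L^1$. Hence
\[
\cT f(t)=-i\int_0^te^{-i(t-t')\cL'}f(t')\,dt'
\]
is bounded from $L^aX$ to $L^aY$. In this appendix all time norms are over $(0,T)$.

\begin{lemma}\label{linear}
Let $2\le a<4$, and let $\beta$ be real with $|\beta|\lesssim\eps$. Suppose that $u\in C([0,T];L^2)\cap L^aY$ solves
\[
i\dot u=\sigma_3(-\Delta+\om_*+\beta)u+Wu+f+f' .
\]
Then
\[
\|u-\cT f\|_{L^aY}\le C\|u(0)\|_2+C\|f'\|_{L^2L^{6/5}}+o(1)\|f\|_{L^aX}.
\]
\end{lemma}
\begin{proof}
Let $T_\beta$ be the Duhamel operator of $\sigma_3(-\Delta+\om_*+\beta)$. Then $u=u^0+T_\beta(Wu+f)$, where $u^0$ is generated by $u(0)$ and $f'$. The admissible exponent $b$ paired with $a$ lies in $(3,6]$, so $L^b\subset Y$. The Strichartz estimates \cite{KT} give
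\[
\|u^0\|_{L^aY}\lesssim\|u(0)\|_2+\|f'\|_{L^2L^{6/5}} .
\]
The kernels of $T_\beta$ and $T_0$ differ by the factor $\exp(-i\sigma_3\int_{t'}^t\beta)$. Therefore
\[
\|T_\beta-T_0\|_{L^aX\to L^aY}\lesssim\int_0^\infty K(\tau)\min(1,\eps\tau)\,d\tau=o(1).
\]
Duhamel's formula gives $\cT=T_0+\cT WT_0$, and so $(1+\cT W)(1-T_0W)=1$. It follows that
\[
u=\cT f+(1+\cT W)\big[u^0+(T_\beta-T_0)(Wu+f)\big].
\]
Take norms and absorb the term $o(1)\|u\|_{L^aY}$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{rough}.} Since $P\eta=0$, we have $\cV\eta=W\eta$. So \eqref{E} has the form in Lemma \ref{linear}, with $f'=0$ and
\[
f=(\cV(\om,z)-\cV)\eta+\cG+\cM+\cB .
\]
By \eqref{G}, \eqref{B} and \eqref{mu}, $\|f\|_X\lesssim Z^w+\eps\|\eta\|_Y$. With $a=p$ we get
\[
\|\eta\|_{L^pY}\lesssim\eps+D^w+\eps\|\eta\|_{L^pY}.
\]
Hence $\eta=O_w$, and \eqref{mu} gives $\mu=O_w$. \qed

\section{Proof of Lemma \ref{smooth}}\label{A:smooth}
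Suppose that $u$ is bounded and $i\dot u=\nu(t)u+e$, where $\nu$ is real and $\dot\nu,e=O_w$. Then
\[
|u(t-\tau)-e^{i\tau\nu(t)}u(t)|\lesssim\langle\tau\rangle\Big|\int_{t-\tau}^t(|e|+|\dot\nu|)\Big| .
\]
Consequently, for $k\in\cS(\R)$,
\begin{equation}\label{freeze}
k*u=\tilde k(\nu(t))\,u+O_w .
\end{equation}
Because $\varpi_j$ is real, $\frac d{dt}|z_j|^2=2\,{\rm Im}(\bar z_j\mu_j)=O_w$. Also $\dot\om=O_w$. So \eqref{freeze} applies to $z_j$, with $\nu=\varpi_j=\la_j+O(\eps)$. Apply it to the kernel of $\Pi^\delta_{\la_j}$ and to the derivative of that kernel. We obtain $z_j^\flat=z_j+O_w$ and $i\dot z_j^\flat=\varpi_jz_j+O_w$.

The kernel of $\Pi_0^\delta$ has integral $1$ and first moment $0$. Together with
\[
\theta(t-\tau)-\theta(t)+\tau\om(t)=-\int_{t-\tau}^t\big(\mu_\theta(t')+\om(t')-\om(t)\big)dt'
\]
and $\dot\om=O_w$, this gives $\theta^\flat-\theta=O_w$ and $\om^\flat-\om=O_w$. It follows that $\mu_j^\flat=O_w$. Next, $\mu_\theta^\flat=\Pi_0^\delta\mu_\theta$, $\mu_\om^\flat=\Pi_0^\delta\mu_\om$ and $\dot\beta^\flat=\partial_t\Pi_0^\delta\mu_\theta+\mu_\om^\flat$ are $O_w$, and $\beta^\flat=\Pi_0^\delta\beta=O(\eps)$. The bounds on $\eta^\flat$ follow from
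\[
\eta^\flat=e^{i(\theta-\theta^\flat)\sigma_3}\big(\Phi(\om,z)+\eta\big)-\Phi(\om^\flat,z^\flat).\qquad\qed
\]

\section{Proof of Proposition \ref{harm}}\label{A:harm}
By \eqref{E}, $v=e^{i\gamma}\eta=O_w$ solves
\begin{equation}\label{v}
i\dot v=\cL v+\beta(\sigma_3-1)v+(\cV(\om,0)-\cV)v+S+e^{i\gamma}\cB,
\end{equation}
where, by Taylor's formula and \eqref{G},
\begin{equation}\label{S}
S=\sum_{\cI}z^a\bar z^b\cV_{ab}(\om)v+e^{i\gamma}\sum_{\rm open}z^a\bar z^b\cG_{ab}(\om)+e^{i\gamma}\cM+o_1\quad\text{in }X .
\end{equation}
We first compute the response of \eqref{v} in one frequency window. We then compute $S$ window by window.

\subsection{The response in one window}
Let $w\le s\le1$, and let $\zeta$ be a scalar function with
\begin{equation}\label{zeta}
\zeta=O_s,\qquad i\dot\zeta=\nu\zeta+o_s .
\end{equation}
For each fixed $\tau$, both $\zeta(\cdot-\tau)-e^{i\nu\tau}\zeta$ and $\mathbf 1_{[0,|\tau|]}\zeta$ are $o_s$. By dominated convergence in $\tau$, we obtain, for Banach space valued kernels $k$,
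\begin{align}
k*\zeta&=\tilde k(\nu)\zeta+o_s,&&k\in\cS(\R),\label{f1}\\
\Big\|\int_0^tk(\tau)\zeta(t-\tau)\,d\tau-\tilde k(\nu)\zeta(t)\Big\|_{L^{2/s}(0,T)}&=o(D^s),&&k\in L^1(0,\infty).\label{f2}
\end{align}

\begin{lemma}\label{window}
Let $\nu>0$ and $2h<\om_*$. Suppose that $[\nu-2h,\nu+2h]$ contains none of $0,\pm\la_1,\dots,\pm\la_N$, and write $\Pi=\Pi_\nu^h$. Suppose that $\Pi S=\zeta G+o_s$ in $X$, where $G\in X$ is fixed and $\zeta$ satisfies \eqref{zeta}. Then
\[
\Pi v=\zeta\,\cR(\nu)G+o_s\ \text{ in }Y,\qquad \Pi\big[(\cV(\om,0)-\cV)v\big]=o_s\ \text{ in }X .
\]
\end{lemma}
\begin{proof}
Let $y=\Pi v$, $a=2/s$ and $M=\|y\|_{L^a(0,T;Y)}<\infty$. Put
\[
f_1=\Pi[\beta(\sigma_3-1)v],\qquad f_2=\Pi[(\cV(\om,0)-\cV)v],\qquad f'=\Pi[e^{i\gamma}\cB].
\]
We have $\dot\beta,\dot\om=O_w$ and $v=O_w$. So the commutators of $\Pi$ with $\beta$ and with $\cV(\om,0)$, applied to $v$, are $O_{2w}$. Hence
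\begin{equation}\label{f12}
\|f_1\|_{L^aY}+\|f_2\|_{L^aX}\lesssim\eps M+o(D^s).
\end{equation}

The term $f_1$ is not localized in space. However, its first component vanishes, and the equation for the second component is elliptic at positive frequencies. Let $y'$ be the convolution in time of $f_1$ with the kernel whose symbol is
\[
\tilde\chi\big((\nu'-\nu)/2h\big)\,(\nu'+\om_*-\Delta)^{-1}.
\]
This kernel is rapidly decreasing with values in the bounded operators on $Y$ and on $L^2$. Therefore
\[
i\dot y'=\sigma_3(-\Delta+\om_*)y'+f_1,\qquad\|y'\|_{L^aY}\lesssim\eps M+o(D^s),\qquad\sup_t\|y'\|_2\lesssim\eps .
\]
The difference $y''=y-y'$ solves
\[
i\dot y''=\cL y''+f+f',\qquad f=\Pi S+f_2+\cV y',
\]
and
\[
\|f-\zeta G\|_{L^aX}\lesssim\eps M+o(D^s),\qquad\|f'\|_{L^2L^{6/5}}=o(D).
\]

The function $y''$ has spectrum in $[\nu-h,\nu+h]$. So $Py''$ is the convolution of $P(f+f')$ with the Schwartz kernel whose symbol is $\tilde\chi((\nu'-\nu)/2h)(\nu'-\cL)^{-1}P$. To $P_cy''$ we apply Lemma \ref{linear} with $\beta=0$, noting that $\cL P_c=\cL'P_c$. Using \eqref{f1} for the first part, \eqref{f2} for the second, and \eqref{R}, we find
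\[
\|y-\zeta\cR(\nu)G\|_{L^aY}\lesssim\eps M+o(D^s).
\]
It follows that $M\lesssim D^s$. This estimate and \eqref{f12} then give the two conclusions.
\end{proof}

\subsection{The frequencies of the coefficients}
Say that a function is {\it narrow at $\nu$} if its spectrum lies in $[\nu-C_0\delta,\nu+C_0\delta]$, with $C_0$ depending only on $n$. Under the finitely many multiplications below, these frequencies add. By construction, $z_j$ is narrow at $\la_j$, and $\mu_\theta,\mu_\om$ are narrow at $0$. The remaining coefficients are narrow up to harmless errors.
\begin{itemize}
\item[(a)] If $F$ is a smooth, Banach space valued function, then $F(\om)=\Pi_0^{2\delta}F(\om)+O_{2w}$. To see this, expand $F(\om(t-\tau))$ about $\om(t)$. The linear term has zero average because $\Pi_0^{2\delta}\om=\om$, and the remainder is $O(|\int_{t-\tau}^t|\dot\om||^2)$.
\item[(b)] By (a), $\mu_j$ differs by $O_{2w}$ from a function that is narrow at $\la_j$ and is $O_w$.
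\item[(c)] By \eqref{freeze} with $\nu=-\beta$, we have $e^{i\gamma}=\Pi_0^\delta e^{i\gamma}+O_w$.
\end{itemize}
In \eqref{S}, the explicit factors $e^{i\gamma}$ multiply terms which are $O_w$. So, at the cost of an error $o_1$, we may replace all coefficients in \eqref{S} by narrow ones, and later change them back.

Let $d=\min\{|m\cdot\la|:0<[m]\le3\}$. By (SA), $0<d<\om_*$. For $s\in\{\kappa,2\kappa,\dots,1\}$ put $h_s=4^{(1-s)/\kappa}h_1$. Choose $h_1$ so that $4h_\kappa\le d$, and then $\delta$ so that $C_0\delta\le h_1/2$.

\subsection{Induction on the weight}
Fix $j$. Put $m^*=n_je_j$ and $\zeta_l=e^{i\gamma}z_j^l$. Then
\[
i\dot\zeta_l=(l\varpi_j-\beta)\zeta_l+l\,e^{i\gamma}z_j^{l-1}\mu_j .
\]
Since $w>1/n_j$, the function $\zeta_l$ satisfies \eqref{zeta} with $s=l/n_j$ and $\nu=l\la_j$.

If $[m-m^*]\le1-s$, the triangle inequality gives $[m]\ge s$. Equality holds only if $m=le_j$ with $l=sn_j$. We call $(s,m)$ {\it principal} if this is the case and $l$ is open.

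\medskip\noindent{\bf Claim.} {\it For $s\in\{\kappa,\dots,1\}$ and $m\in\Z^N$ with $[m-m^*]\le1-s$, we have in $Y$}
\begin{equation}\label{claim}
\Pi^{h_s}_{m\cdot\la}v=\begin{cases}\zeta_lU_{j,l}+o_s&\text{if $(s,m)$ is principal},\\ o_s&\text{otherwise}.\end{cases}
\end{equation}

For $s<w$ no pair is principal and $v=O_w=o_s$, so the Claim holds. Let $s\ge w$, and assume the Claim at all lower levels. Put $\nu=m\cdot\la$ and $\Pi=\Pi_\nu^{h_s}$.

Since $[m-m^*]<\frac12$, condition \eqref{W} gives $\nu>n_j\la_j-\om_*>0$. Since $[m]\ge s>\frac12$, the vector $m$ is not among $0,\pm e_i$. So $\nu$ is at distance at least $d$ from the discrete spectrum, and the window satisfies the conditions of Lemma \ref{window}. We apply $\Pi$ to the three groups of terms in \eqref{S}.

\smallskip\noindent{\it (1) Terms linear in $v$.} Consider $z^a\bar z^b\cV_{ab}(\om)v$, and let $s'=s-[a+b]$. If $s'<w$, this term is $O_{[a+b]+w}=o_s$. Otherwise put $m'=m-a+b$. Then $[m'-m^*]\le1-s'$. The coefficient is narrow at $(a-b)\cdot\la$, and $h_{s'}/2>h_s+C_0\delta$. So, under $\Pi$, we may replace $v$ by $\Pi^{h_{s'}}_{m'\cdot\la}v$.

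By the inductive hypothesis, the result is $o_s$ unless $(s',m')$ is principal, with $m'=l'e_j$. In that case $[m]\le[m']+[a+b]=s$. This forces $m=le_j$, $b=0$ and $a=(l-l')e_j$, and $(s,m)$ is principal. Since $\om-\om_*=O(\eps)$, formula \eqref{f1} shows that the contribution is
\[
\zeta_l\,\cV_{(l-l')e_j,0}(\om_*)U_{j,l'}+o_s .
\]

\noindent{\it (2) The open monomials.} Up to $o_1$, the term $e^{i\gamma}z^a\bar z^b\cG_{ab}(\om)$ is narrow at $(a-b)\cdot\la$. So $\Pi$ annihilates it unless $a-b=m$. If $a-b=m$, then $[a+b]\ge[m]\ge s$, and the term is $o_s$ unless $[a+b]=s$. In this last case $(s,m)$ is principal and $(a,b)=(le_j,0)$. The contribution is
\[
\zeta_l\,\cG_{le_j,0}(\om_*)+o_s .
\]

\noindent{\it (3) The modulation terms.} The function $e^{i\gamma}\cM$ is a finite sum of terms $e^{i\gamma}\mu'z^a\bar z^bF(\om)$. Here $[a+b]\le1$, and $\mu'$ is one of $\mu_\theta,\mu_\om,\mu_i,\bar\mu_i$. Up to $o_1$, such a term is narrow at $(a-b+e)\cdot\la$ for some $e\in\{0,\pm e_i\}$. It survives the filter only if $a-b+e=m$. Then $[a+b]\ge s-\frac12$, and the term is $O_{w+[a+b]}=o_s$.

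\smallskip
Adding these contributions and using \eqref{match}, we obtain
\begin{equation}\label{PiS}
\Pi S=\zeta_lG_{j,l}+o_s\quad\text{if $(s,m)$ is principal},\qquad\Pi S=o_s\quad\text{otherwise}.
\end{equation}
Lemma \ref{window}, with $\zeta=0$ in the second case, and \eqref{U} now give \eqref{claim}. This completes the induction.

Finally take $s=1$, $m=m^*$ and $h=h_1$. Apply $\Pi$ to \eqref{v} and take the first component, to which $\beta(\sigma_3-1)v$ does not contribute. By \eqref{claim} and \eqref{PiS},
\[
\cV\,\Pi v+\Pi S=\zeta_{n_j}\big(\cV U_{j,n_j}+G_{j,n_j}\big)+o_1\quad\text{in }X\subset L^{6/5}.
\]
The other two terms are $o_1$ in $L^{6/5}$, by Lemma \ref{window} and \eqref{B}. This is \eqref{y1}. The equation for $\zeta=\zeta_{n_j}$ was verified above. \qed

\section{Proof of Statement (B)}\label{A:scat}
\begin{lemma}\label{DD}
Let $2<p<4$. Suppose that $u\in L^\infty(0,\infty;L^2)$ solves $i\dot u=-\Delta u+f$, with $f\in L^p(0,\infty;X)$. Then $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\infty$.
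\end{lemma}
\begin{proof}
Put $q(t)=e^{-it\Delta}u(t)$ and $K_0(\tau)=\min(\tau^{-1/2},\tau^{-3/2})$. For $\varphi\in\cS$ we have $|\langle\dot q,\varphi\rangle|\lesssim\langle t\rangle^{-3/2}\|f\|_X$, which is integrable. So $q(t)$ has a weak limit $q_+$.

The free dispersive estimate gives $|\langle e^{i\tau\Delta}f,f'\rangle|\lesssim K_0(|\tau|)\|f\|_X\|f'\|_X$. Moreover $K_0(\tau+\tau')\le K_0(\tau)^{1/2}K_0(\tau')^{1/2}$, and $K_0^{1/2}\in L^{p'}$ because $\frac43<p'<2$. For $t_0<t<t_1$, Duhamel's formula and H\"older's inequality therefore give
\[
|\langle q(t)-q(t_0),\,q(t_1)-q(t)\rangle|\lesssim\|f\|^2_{L^p(t_0,\infty;X)} .
\]
Letting $t_1\to\infty$, we obtain
\[
\|q_+-q(t)\|_2^2\le|\langle q_+-q(t_0),\,q_+-q(t)\rangle|+C\|f\|^2_{L^p(t_0,\infty;X)} .
\]
Now let $t\to\infty$, and then $t_0\to\infty$.
\end{proof}

We use the original parameters, for which $P\eta=0$. By (A) and Proposition \ref{rough}, the functions $Z^w$, $|\mu|$ and $\|\eta\|_Y$ belong to $L^p(0,\infty)$.

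Differentiate \eqref{E} in $x$. Each derivative $\partial\eta$ solves the equation of Lemma \ref{linear}, with $f'=0$ and
\[
f=iP\partial\eta+(\partial\cV)\eta+\partial\big[(\cV(\om,z)-\cV)\eta+\cG+\cM+\cB\big].
\]
Integrate by parts in the first term, and use \eqref{mult}, \eqref{mu} and \eqref{Bpt}. This gives
\[
\|f\|_X\lesssim Z^w+\|\eta\|_Y+\eps\|\nabla\eta\|_Y .
\]
The norm $\|\nabla\eta\|_{L^p(0,T;Y)}$ is finite by the local theory. Lemma \ref{linear} bounds it uniformly in $T$.

By \eqref{E}, the function $u=e^{i\theta}\eta_1$ solves $i\dot u=-\Delta u+f$, where $f$ is $e^{i\theta}$ times the first component of $\cV(\om,z)\eta+\cG+\cM+\cB$. The bounds above show that $f$ and $\nabla f$ belong to $L^p(0,\infty;X)$. Since $u$ is bounded in $H^1$, Lemma \ref{DD} applies to $u$ and to $\nabla u$. This proves (B), and completes the proof of Theorem \ref{main}. \qed

\end{document}
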